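\documentclass{article}
\usepackage[leqno]{amsmath}
\usepackage{amsthm,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{{\mathcal A}}
\newcommand{\bK}{{\mathbf K}}
\newcommand{\Poin}{\operatorname{Poin}}
\newcommand{\codim}{\operatorname{codim}}

\begin{document}
\title{A short proof of the Horiuchi--Terao formula for\\
rational functions with poles on hyperplanes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The rational functions with poles on a central arrangement of
hyperplanes are filtered by the degrees of their numerators and
denominators. Horiuchi and Terao expressed the resulting two-variable
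Poincar\'e series in terms of the Poincar\'e polynomial of the
arrangement. We prove their formula by the familiar method of
one-variable partial fractions, which is to subtract the leading term
of a pole and repeat. The only tool is the geometric series. The proof
is self-contained, constructs a basis, and works over every field.

\medskip
\noindent
{\it Mathematics Subject Classification (2020): 32S22, 13D40, 52C35}
\end{abstract}

\section{Introduction and main results}

Fix a field $\bK$ of any characteristic and a $\bK$-vector space $V$
of dimension $\ell\ge0$. Write $S$ for the symmetric algebra of $V^*$
and $\bK(V)$ for its field of fractions. Throughout, $\Delta$ is a
finite set of pairwise nonproportional nonzero elements of $V^*$, and
$\A(\Delta)$ is the arrangement formed by their kernels. Angle
brackets denote linear span over $\bK$.

\begin{definition}
Put $R(\Delta)=S[\,1/\alpha\mid\alpha\in\Delta\,]$. For $p,q\ge0$ put
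\[
R^p_q=R^p_q(\Delta):=
\bigl\langle\, f/g\in R(\Delta)\mid f,g\in S,\ \deg f\le p,\ \deg g\le q\,\bigr\rangle ,
\]
and set $R^p_q=0$ when an index is negative. The quotients
$\overline{R^p_q}:=R^p_q/(R^{p-1}_q+R^p_{q-1})$ are the components of a
bigraded space $\overline R(\Delta)$, whose {\bf Poincar\'e series} is
\[
\Poin(\overline R(\Delta),s,t):=\sum_{p,q\ge0}\dim(\overline{R^p_q})\,s^pt^q .
\]
\end{definition}

Let $\Poin(\A(\Delta),u)$ denote the Poincar\'e polynomial of the
arrangement (Definition~\ref{poincare}). Our purpose is to give a short
proof of the following theorem, which Horiuchi and Terao
\cite[Theorem 1.2]{HT} proved in characteristic zero.

\begin{theorem}\label{main}
Over any field $\bK$,
\[
\Poin(\overline R(\Delta),s,t)=
(1-s)^{-\ell}\,\Poin\left(\A(\Delta),\frac{t(1-s)}{1-t}\right).
\]
\end{theorem}

The proof removes the poles of a function one hyperplane at a time.
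There is one obstacle. A sum of fractions can be free of poles along
$\ker\alpha$ although $\alpha$ occurs in its denominators, and it is
not evident that $\alpha$ can then be eliminated without raising the
degrees. We get around this by allowing \emph{arbitrary} linear forms
in the denominators in the induction hypothesis. The induction consists
of Lemma~\ref{leading} and Proposition~\ref{basis}. The corollaries in
\cite{HT} follow as well.

\begin{corollary}\label{cumulative}
\[
\sum_{p,q\ge0}\dim(R^p_q)\,s^pt^q=
\frac{1}{(1-s)^{\ell+1}(1-t)}\Poin\left(\A(\Delta),\frac{t(1-s)}{1-t}\right).
\]
\end{corollary}

\begin{corollary}\label{free}
For a free arrangement $\A(\Delta)$ with exponents $d_1,\dots,d_\ell$,
and in particular for a real or complex reflection arrangement,
\[
\Poin(\overline R(\Delta),s,t)=
\prod_{i=1}^{\ell}\frac{1-t+d_it(1-s)}{(1-s)(1-t)} .
\]
\end{corollary}

\begin{example}
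Take $\ell=3$ and $\Delta=\{\alpha_1,\alpha_2,\alpha_3\}$, where
$\alpha_1=x_1-x_2$, $\alpha_2=x_1-x_3$ and $\alpha_3=x_2-x_3$. The
construction of Section~\ref{secbasis} starts with the monomials in
$x_1,x_2,x_3$. As the three forms are added in turn, it adjoins
\[
\frac{x_1^ix_3^j}{\alpha_1^k};\qquad
\frac{x_1^ix_2^j}{\alpha_2^k},\ \ \frac{x_1^i}{\alpha_1^m\alpha_2^k};\qquad
\frac{x_1^ix_2^j}{\alpha_3^k},\ \ \frac{x_1^i}{\alpha_1^m\alpha_3^k}
\qquad(i,j\ge0,\ \ k,m\ge1).
\]
The result is a basis of $R(\Delta)$. Counting it by the degrees of
numerator and denominator gives
\[
\frac1{(1-s)^3}+\frac{3t}{(1-s)^2(1-t)}+\frac{2t^2}{(1-s)(1-t)^2},
\]
in agreement with $\Poin(\A(\Delta),u)=1+3u+2u^2$. The eight members
of bidegree $(1,2)$ are the fractions listed in \cite[Example 1.6]{HT}.
\end{example}

\begin{remark}
We compare the argument with earlier work.

(1) The case $s=0$ is Terao's formula \cite{Te} for the algebra
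generated by the reciprocals $1/\alpha$. His proof rests on theorems of
Brion--Vergne \cite{BV} and Orlik--Terao \cite{OT2}. Proudfoot and
Speyer \cite{PS} recovered the formula from a Gr\"obner degeneration.
Berget \cite{Be} proved it over any field by deletion and contraction,
obtaining exactness from a spanning set defined by external activity.
The proof in \cite{HT} decomposes $\overline{R^p_q}$ over the
intersection lattice, using primary ideals, and then applies Terao's
result to each flat.

(2) Let $M^p_q$ be spanned by the fractions whose numerator is
homogeneous of degree $p$ and whose denominator is a product of exactly
$q$ members of $\Delta$. If $\Delta\neq\emptyset$, comparison of
homogeneous components gives
$\overline{R^p_q}\simeq M^p_q/M^{p-1}_{q-1}$. So Theorem~\ref{main}
amounts to a formula for the Hilbert series of $\bigoplus M^p_q$.
Garrousian, Simis and Toh\u{a}neanu \cite{GST} obtain this series in
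the course of their study of that ring as a Rees algebra. Fink, Speyer
and Woo \cite[Proposition 2]{FSW} obtain it from a Gr\"obner basis and
an extended no-broken-circuit complex, using a theorem of Huh and Katz
\cite{HK}.

(3) The proof below needs no decomposition by flats, broken circuits,
Gr\"obner bases or intersection theory. It does not assume the case
$s=0$. Its pattern, deletion and restriction by means of a coefficient
along a hyperplane, is classical for logarithmic forms
\cite[Chapter 3]{OT} and underlies the iterated residues of
\cite{Sz,BV}. For partial fraction expansions in $R(\Delta)$ see also
\cite{DP}. A by-product of our induction, equation~\eqref{equal}, says
that extra linear denominators never lower the degrees needed to
express a function. This is closely related to the criteria that
de~Korte and Yu \cite{dKY} draw from the primary decompositions of
\cite{BTX}. What we contribute is the use of this statement as the
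induction hypothesis.
\end{remark}

\section{The spaces $T^p_q(V)$}

Cancelling common factors in a fraction does not raise degrees. In
lowest terms, the denominator of an element of $R(\Delta)$ is a product
of members of $\Delta$, up to a scalar. Hence
\begin{equation}\label{span}
R^p_q(\Delta)=\left\langle\frac{f}{\beta_1\cdots\beta_m}\ \middle|\
\deg f\le p,\ \ 0\le m\le q,\ \ \beta_i\in\Delta\right\rangle .
\end{equation}

\begin{definition}
Let $T^p_q(V)\subseteq\bK(V)$ be the span in \eqref{span} with the
$\beta_i$ ranging over \emph{all} nonzero linear forms on $V$. It is
zero when an index is negative.
\end{definition}

These spaces increase with $p$ and $q$. They satisfy
$R^p_q(\Delta)\subseteq T^p_q(V)$ and
$T^p_q(V)\,T^a_b(V)\subseteq T^{p+a}_{q+b}(V)$.

Let $\alpha$ be a nonzero linear form and $H=\ker\alpha$. A rational
function is {\bf regular along $H$} if it can be written as $f/g$ with
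$g$ not divisible by $\alpha$. It then has a restriction
$f|_H/g|_H\in\bK(H)$.

\begin{lemma}\label{leading}
If $\varphi\in T^p_q(V)$ and $\alpha^k\varphi$ is regular along $H$,
then $(\alpha^k\varphi)|_H\in T^p_{q-k}(H)$.
\end{lemma}

\begin{proof}
Choose a basis $y_1,\dots,y_{\ell-1},\alpha$ of $V^*$ and identify
$\bK(H)$ with $\bK(y_1,\dots,y_{\ell-1})$. Every $\varphi\in\bK(V)$ has
a Laurent expansion $\sum_jc_j(\varphi)\alpha^j$ with
$c_j(\varphi)\in\bK(H)$, and the restriction in question is
$c_{-k}(\varphi)$. We show that
\[
c_j(\varphi)\in T^p_{q+j}(H)\qquad
\text{for all $\varphi\in T^p_q(V)$ and $j\in\mathbb Z$.}
\]
By linearity we may take $\varphi=f/(\beta_1\cdots\beta_m)$ with
$\deg f\le p$ and $m\le q$. Clearly $c_j(f)\in T^p_j(H)$. Write a
nonzero linear form as $\beta=\gamma-\lambda\alpha$, with
$\gamma\in H^*$ and $\lambda\in\bK$. Then
\[
\frac1\beta=\sum_{j\ge0}\frac{\lambda^j}{\gamma^{j+1}}\,\alpha^j
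\quad\text{if }\gamma\ne0,\qquad\qquad
\frac1\beta=-\frac1\lambda\,\alpha^{-1}\quad\text{if }\gamma=0 .
\]
In both cases $c_j(1/\beta)\in T^0_{1+j}(H)$ for every $j$. Multiplying
the $m+1$ expansions gives
$c_j(\varphi)\in T^p_{m+j}(H)\subseteq T^p_{q+j}(H)$.
\end{proof}

\section{A basis of $\overline{R^p_q}$}\label{secbasis}

\begin{definition}
An {\bf adapted basis} for $\Delta$ is a linearly independent set
$B=\bigsqcup_{p,q\ge0}B^p_q$ such that
\begin{itemize}
\item[(A)] $B^p_q\subseteq R^p_q(\Delta)$ for all $p,q\ge0$;
\item[(B)] $R(\Delta)\cap T^p_q(V)\subseteq\langle B^a_b\mid a\le p,\ b\le q\rangle$
for all $p,q\in\mathbb Z$.
\end{itemize}
\end{definition}

The span in (B) lies in $R^p_q(\Delta)$ by (A), and $R^p_q(\Delta)$ lies
in $R(\Delta)\cap T^p_q(V)$. So for an adapted basis
\begin{equation}\label{equal}
R^p_q(\Delta)=R(\Delta)\cap T^p_q(V)=\langle B^a_b\mid a\le p,\ b\le q\rangle .
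\end{equation}
Consequently the classes of the elements of $B^p_q$ form a basis of
$\overline{R^p_q}$, and
\begin{equation}\label{count}
\dim\overline{R^p_q}=|B^p_q| .
\end{equation}

Given $\alpha\in\Delta$, put $H=\ker\alpha$ and
$\Delta'=\Delta\setminus\{\alpha\}$. The forms $\beta|_H$ with
$\beta\in\Delta'$ are nonzero. Let $\Delta''\subseteq H^*$ contain one
from each proportionality class. Restriction to $H$ is a homomorphism
$R(\Delta')\to R(\Delta'')$ with kernel $\alpha R(\Delta')$. By
\eqref{span} it maps $R^p_q(\Delta')$ onto $R^p_q(\Delta'')$.

\begin{proposition}\label{basis}
Every $\Delta$ has an adapted basis. Moreover, for $\alpha\in\Delta$,
\begin{equation}\label{recursion}
\Poin(\overline R(\Delta),s,t)=\Poin(\overline R(\Delta'),s,t)
+\frac{t}{1-t}\Poin(\overline R(\Delta''),s,t).
\end{equation}
\end{proposition}

\begin{proof}
We use induction on $|\Delta|$, for all $V$ at once. If
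$\Delta=\emptyset$, fix coordinates on $V$, let $B^p_0$ consist of the
monomials of degree $p$, and let $B^p_q$ be empty for $q>0$. Condition
(A) is clear. Over a common denominator $g$, an element of $T^p_q(V)$
has a numerator of degree at most $p+\deg g$. So a polynomial in
$T^p_q(V)$ has degree at most $p$, which gives (B).

Now let $\alpha\in\Delta$, and take adapted bases $B'$ for $\Delta'$
and $B''$ for $\Delta''$. For each $\eta\in(B'')^a_b$ choose
$\tilde\eta\in R^a_b(\Delta')$ with $\tilde\eta|_H=\eta$. Define
\begin{equation}\label{construction}
B^p_q:=(B')^p_q\ \cup\
\bigl\{\,\alpha^{-k}\tilde\eta\ \bigm|\ 1\le k\le q,\ \ \eta\in(B'')^p_{q-k}\,\bigr\}.
\end{equation}
Condition (A) holds by construction.

\smallskip
\noindent{\it Independence.}
Suppose that a linear relation among the listed elements involves some
$\alpha^{-k}\tilde\eta$, and take the largest such $k$. Multiplying by
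$\alpha^k$ and restricting to $H$ gives a nontrivial relation in $B''$,
which is impossible. So the relation involves only $B'$, and it is
trivial. In particular the listed elements are distinct.

\smallskip
\noindent{\it Condition} (B).
Let $U=\langle B^a_b\mid a\le p,\ b\le q\rangle$ and
$\varphi\in R(\Delta)\cap T^p_q(V)$. We prove that $\varphi\in U$ by
induction on the least $k\ge0$ with $\alpha^k\varphi\in R(\Delta')$. If
$k=0$, apply (B) for $B'$. If $k\ge1$, then $(\alpha^k\varphi)|_H$ lies
in $R(\Delta'')\cap T^p_{q-k}(H)$ by Lemma~\ref{leading}. By (B) for
$B''$,
\[
(\alpha^k\varphi)|_H=\sum_\eta\lambda_\eta\,\eta\qquad(\lambda_\eta\in\bK),
\]
where $\eta$ runs over the sets $(B'')^a_b$ with $a\le p$ and
$b\le q-k$. Put $\psi=\sum_\eta\lambda_\eta\,\alpha^{-k}\tilde\eta$.
Then $\psi\in U\subseteq R^p_q(\Delta)$, so $\varphi-\psi$ again lies in
$R(\Delta)\cap T^p_q(V)$. The element $\alpha^k(\varphi-\psi)$ of
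$R(\Delta')$ restricts to zero on $H$, so
$\alpha^{k-1}(\varphi-\psi)\in R(\Delta')$. By induction
$\varphi-\psi\in U$, and hence $\varphi\in U$.

\smallskip
Thus $B$ is adapted. Counting the elements of \eqref{construction} and
using \eqref{count} gives \eqref{recursion}.
\end{proof}

\section{Proofs}

It remains to compare \eqref{recursion} with the usual recursion for
the Poincar\'e polynomial.

\begin{definition}\label{poincare}
Let $L$ be the set of intersections of hyperplanes of $\A(\Delta)$,
including $V$. Define $\mu:L\to\mathbb Z$ by $\mu(V)=1$ and
$\sum_{Y\supseteq X}\mu(Y)=0$ for $X\ne V$. The
{\bf Poincar\'e polynomial} is
$\Poin(\A(\Delta),u)=\sum_{X\in L}\mu(X)(-u)^{\codim X}$.
\end{definition}

The next fact is standard \cite[Theorem 2.56]{OT}. We recall its proof
for completeness.

\begin{proposition}\label{delres}
$\Poin(\A(\Delta),u)=\Poin(\A(\Delta'),u)+u\Poin(\A(\Delta''),u)$.
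\end{proposition}

\begin{proof}
List the hyperplanes of an arrangement as $(H_i)_{i\in I}$, with
repetitions allowed, and put $H_J=\bigcap_{i\in J}H_i$. The numbers
$\sum_{H_J=X}(-1)^{|J|}$ satisfy the equations defining $\mu(X)$,
because the $J$ with $H_J\supseteq X$ are the subsets of
$\{i\mid H_i\supseteq X\}$. So the Poincar\'e polynomial equals
$\sum_{J\subseteq I}(-1)^{|J|}(-u)^{\codim H_J}$. Take $I=\Delta$. The
subsets omitting $\alpha$ contribute $\Poin(\A(\Delta'),u)$. Those
containing $\alpha$ contribute $u\Poin(\A(\Delta''),u)$, by the same
formula for the list $(H\cap\ker\beta)_{\beta\in\Delta'}$ in $H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For $\Delta=\emptyset$ the monomial basis shows that both sides equal
$(1-s)^{-\ell}$. Otherwise choose $\alpha\in\Delta$ and put
$u=t(1-s)/(1-t)$. Since $\dim H=\ell-1$, equation \eqref{recursion},
induction on $|\Delta|$ and Proposition~\ref{delres} give
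\begin{align*}
\Poin(\overline R(\Delta),s,t)
&=\frac{\Poin(\A(\Delta'),u)}{(1-s)^{\ell}}
+\frac t{1-t}\cdot\frac{\Poin(\A(\Delta''),u)}{(1-s)^{\ell-1}}\\
&=\frac{\Poin(\A(\Delta'),u)+u\Poin(\A(\Delta''),u)}{(1-s)^\ell}
=\frac{\Poin(\A(\Delta),u)}{(1-s)^\ell}.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cumulative}]
By \eqref{equal} and \eqref{count},
$\dim R^p_q=\sum_{a\le p,\,b\le q}\dim\overline{R^a_b}$. So the series
is $\Poin(\overline R(\Delta),s,t)$ divided by $(1-s)(1-t)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{free}]
Terao's factorization theorem \cite[Theorem 4.137]{OT} states that a
free arrangement with exponents $d_1,\dots,d_\ell$ has Poincar\'e
polynomial $\prod_i(1+d_iu)$. Substitute this in Theorem~\ref{main}.
Real and complex reflection arrangements are free by
\cite[Theorem 6.60]{OT}.
\end{proof}

\begin{remark}
The same proof gives Theorem~\ref{main} for affine arrangements.
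Replace linear forms by polynomials of degree one, both in $\Delta$ and
in the definition of $T^p_q(V)$. In Lemma~\ref{leading}, use affine
coordinates; $\gamma$ may now be a nonzero constant, and still
$\gamma^{-j-1}\in T^0_{1+j}(H)$. In forming $\Delta''$, discard the
restrictions that are constant. They are nonzero, so they are units. In
Definition~\ref{poincare} and Proposition~\ref{delres}, use only
nonempty intersections. No other change is needed.
\end{remark}

\begin{thebibliography}{99}
\bibitem{Be} A.~Berget, Products of linear forms and Tutte polynomials,
\emph{European J. Combin.} 31 (2010), 1924--1935.

\bibitem{BV} M.~Brion and M.~Vergne, Arrangement of hyperplanes I.
Rational functions and Jeffrey--Kirwan residue,
\emph{Ann. Sci. \'Ecole Norm. Sup.} 32 (1999), 715--741.

\bibitem{BTX} R.~Burity, \c{S}.~O.~Toh\u{a}neanu and Y.~Xie, Ideals
generated by $a$-fold products of linear forms have linear graded free
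resolution, arXiv:2004.07430.

\bibitem{DP} C.~De Concini and C.~Procesi, The algebra of the box
spline, arXiv:math/0602019.

\bibitem{dKY} C.~de Korte and T.~Yu, Partial fraction decompositions on
hyperplane arrangements, arXiv:2602.06531.

\bibitem{FSW} A.~Fink, D.~E.~Speyer and A.~Woo, A Gr\"obner basis for
the graph of the reciprocal plane, arXiv:1703.05967.

\bibitem{GST} M.~Garrousian, A.~Simis and \c{S}.~O.~Toh\u{a}neanu, A
blowup algebra of hyperplane arrangements, arXiv:1701.03470.

\bibitem{HT} H.~Horiuchi and H.~Terao, The Poincar\'e series of the
algebra of rational functions which are regular outside hyperplanes,
\emph{J. Algebra} 266 (2003), 169--179; arXiv:math/0202296.

\bibitem{HK} J.~Huh and E.~Katz, Log-concavity of characteristic
polynomials and the Bergman fan of matroids,
\emph{Math. Ann.} 354 (2012), 1103--1116.

\bibitem{OT} P.~Orlik and H.~Terao, \emph{Arrangements of Hyperplanes},
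Grundlehren Math. Wiss. 300, Springer, 1992.

\bibitem{OT2} P.~Orlik and H.~Terao, Commutative algebras for
arrangements, \emph{Nagoya Math. J.} 134 (1994), 65--73.

\bibitem{PS} N.~Proudfoot and D.~Speyer, A broken circuit ring,
\emph{Beitr\"age Algebra Geom.} 47 (2006), 161--166.

\bibitem{Sz} A.~Szenes, Iterated residues and multiple Bernoulli
polynomials, arXiv:hep-th/9707114.

\bibitem{Te} H.~Terao, Algebras generated by reciprocals of linear
forms, \emph{J. Algebra} 250 (2002), 549--558.
\end{thebibliography}

\end{document}
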